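\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}
\newtheorem{questions}[pro]{Questions}

\newcommand{\T}{\mathcal T}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Hyperbolic volume and Heegaard distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kobayashi and Rieck (Theorem~\ref{thm:hyperbolic}) that, in a generic hyperbolic 3-manifold, Heegaard surfaces whose genus exceeds a fixed multiple of the volume have distance at most two.

It rests on a combinatorial statement (Theorem~\ref{thm:main}): in a manifold built from $t$ generalized tetrahedra, Heegaard surfaces of genus at least $21t+16$ have distance at most two. The original bound was $76t+26$. A dimension count in mod~2 homology selects a curve on the surface, and this curve misses a meridian disk on each side because a ball contains no projective plane.
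\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

We work in the PL category, with compact, connected, orientable 3-manifolds. Such a manifold $M$ is called \emph{hyperbolic} when its interior carries a complete hyperbolic metric of finite volume, denoted by $\Vol(M)$. For a Heegaard surface $\Sigma$ we write $g(\Sigma)$ for the genus and $d(\Sigma)$ for the distance of J.~Hempel~\cite{hempel} (see Definition~\ref{dfn:distance}).

T.~Kobayashi and Y.~Rieck~\cite{KR} showed that, generically, the volume bounds the genus of all Heegaard surfaces of distance three or more. The purpose of this paper is to simplify their proof. Volume enters only through the following result of T.~J\o rgensen and W.~Thurston; see \cite[Theorem~1.1]{gjt}. We denote by $N_d(M_{\geq\mu})$ the set of points at distance at most $d$ from the $\mu$-thick part of $M$.

\begin{thm}[J\o rgensen, Thurston]
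\label{thm:jt}
For each Margulis constant $\mu>0$ and each $d>0$ there is $\lambda>0$ such that, for every hyperbolic manifold $M$, $N_d(M_{\geq\mu})$ has a triangulation with at most $\lambda\Vol(M)$ tetrahedra.
\end{thm}

The notion of genericity in~\cite{KR} comes from work of Rieck and E.~Sedgwick \cite{rieck,rs1,rs2}, which assigns a finite set of slopes to each boundary torus of a manifold $X$. A Dehn filling of $X$ is \emph{generic} if each filling slope meets each slope assigned to its torus at least twice. The slopes are chosen to guarantee the following property, and we use nothing else about them:
\begin{itemize}
\item[$(*)$] Every Heegaard surface of the filled manifold is isotopic to a Heegaard surface of $X$.
\end{itemize}

\begin{dfn}
A hyperbolic manifold $M$ is \emph{$(\mu,d)$-generic} when it arises from $N_d(M_{\geq\mu})$ by a generic Dehn filling.
\end{dfn}

The result we reprove is \cite[Theorem~1.5]{KR}:

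\begin{thm}[Kobayashi, Rieck]
\label{thm:hyperbolic}
For each Margulis constant $\mu>0$ and each $d>0$ there is $\Lambda>0$ with the following property. Every Heegaard surface $\Sigma$ of a $(\mu,d)$-generic hyperbolic manifold $M$ with $g(\Sigma)>\Lambda\Vol(M)$ satisfies $d(\Sigma)\leq 2$.
\end{thm}

Nearly all the work goes into the next theorem, which is \cite[Theorem~1.8]{KR} with $76t+26$ lowered to $21t+16$. Generalized triangulations are recalled in Definition~\ref{dfn:triangulation}.

\begin{thm}
\label{thm:main}
Let $M$ be a manifold and $K\subset\partial M$ a compact surface, which may be empty or disconnected. Assume that $M\setminus K$ has a generalized triangulation with $t$ generalized tetrahedra. Then every Heegaard surface $\Sigma$ of $M$ with $g(\Sigma)\geq 21t+16$ satisfies $d(\Sigma)\leq 2$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The first theorem of this kind is due to S.~Schleimer~\cite{schleimer}, for closed manifolds and genus greater than $2^{2^{16}t^2}$. The overall strategy is his: make $\Sigma$ almost normal, find vertical annuli or M\"obius bands in the $I$-bundles between parallel pieces, and boundary compress them. Like Schleimer and Kobayashi--Rieck, we quote the existence of almost normal position (Theorem~\ref{thm:an}).
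\item From~\cite{KR} we take the idea of coloring parallel pieces alternately, so that a curve of one color spans an embedded annulus on each side of $\Sigma$. The signs in Section~\ref{sec:curves} are a version of their blue and yellow. The deduction in Section~\ref{sec:hyperbolic} is also essentially theirs.
\item The proof in~\cite{KR} estimates Euler characteristics and numbers of boundary curves of colored subsurfaces, recolors, and extracts a pair of pants. It then studies the six annuli over its boundary case by case, and the last case needs a finer coloring and a seventh annulus. Here all of this is replaced by two steps. Linear algebra gives a single curve together with a homologically dual curve (Proposition~\ref{pro:curves}). The dual curve then shows, by the same argument on both sides of $\Sigma$, that neither annulus over the first curve is boundary parallel.
\end{enumerate}
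\end{rmk}

\noindent{\bf Outline.} Section~\ref{sec:hyperbolic} reduces Theorem~\ref{thm:hyperbolic} to Theorem~\ref{thm:main}, and Section~\ref{sec:questions} records two questions. Section~\ref{sec:prelims} contains standard material. The two curves are found in Section~\ref{sec:curves}, and are used in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:hyperbolic}}
\label{sec:hyperbolic}

Assume Theorem~\ref{thm:main}, and put $\Lambda=37\lambda$ with $\lambda$ as in Theorem~\ref{thm:jt}. Then $X=N_d(M_{\geq\mu})$ has a triangulation with $t$ tetrahedra, where $1\leq t\leq\lambda\Vol(M)$. By $(*)$ we may take $\Sigma$ to be a Heegaard surface of $X$. Since
\[
g(\Sigma)>37\lambda\Vol(M)\geq 37t\geq 21t+16,
\]
its distance in $X$ is at most two. Meridian disks for $\Sigma$ in $X$ are also meridian disks in $M$, so its distance in $M$ is at most two. \qed

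\section{Open Questions}
\label{sec:questions}

Our argument does not settle the following. The first is \cite[Question~1.7]{KR}.

\begin{questions}
\begin{enumerate}
\item Does Theorem~\ref{thm:hyperbolic} hold, with a single $\Lambda$, for all hyperbolic manifolds?
\item What is the smallest function of $t$ that can replace $21t+16$ in Theorem~\ref{thm:main}?
\end{enumerate}
\end{questions}

\section{Preliminaries}
\label{sec:prelims}

Homology and intersection numbers are taken with $\mathbb Z_2$ coefficients. As usual, the negative boundary of a compression body contains no spheres, so compression bodies are irreducible. A \emph{meridian disk} is a properly embedded disk whose boundary is essential in the positive boundary.

\begin{dfn}
\label{dfn:triangulation}
A \emph{generalized tetrahedron} is a tetrahedron in which each vertex has been kept, deleted, or truncated. Its four faces and six edges are what remains of the original ones; triangles created by truncation do not count as faces. A \emph{generalized triangulation} presents a space as finitely many generalized tetrahedra with some of their faces glued in pairs.
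\end{dfn}

\begin{dfn}
\label{dfn:distance}
The \emph{distance} $d(\Sigma)$ of a Heegaard splitting $V_1\cup_\Sigma V_2$ is the least $n$ for which there are essential simple closed curves $c_0,\dots,c_n$ in $\Sigma$, consecutive ones disjoint, such that $c_0$ bounds a meridian disk of $V_1$ and $c_n$ bounds a meridian disk of $V_2$. When $d(\Sigma)\geq 2$, $\Sigma$ is called \emph{strongly irreducible}.
\end{dfn}

In Theorem~\ref{thm:main} both sides of $\Sigma$ do have meridian disks. Indeed, $H_1(M)$ is carried by the dual graph of the triangulation, which is connected and has $t$ vertices and at most $2t$ edges. Thus $\dim H_1(M)\leq t+1$. If $V_1$, say, had no meridian disk, it would be a product, and then $\dim H_1(M)=\dim H_1(V_2)\geq g(\Sigma)$.

A closed surface is \emph{almost normal} if it meets the generalized tetrahedra in normal triangles and normal quadrilaterals, apart from at most one \emph{exceptional piece} in all. The exceptional piece is an octagon, or an annulus formed by joining two normal disks with a tube. The only substantial result quoted in the proof of Theorem~\ref{thm:main} is the following theorem of J.~H.~Rubinstein~\cite{rubinstein} and M.~Stocking~\cite{stocking}. For manifolds with boundary and ideal triangulations see M.~Lackenby \cite[Section~2 and Theorem~4.2]{lackenby}. We state it for generalized triangulations, which is the form in which it is quoted in \cite[Section~5]{KR}.

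\begin{thm}[Rubinstein, Stocking]
\label{thm:an}
Let $\T$ be a generalized triangulation of $M\setminus K$. A strongly irreducible Heegaard surface of $M$ of genus at least two is isotopic to a surface that is almost normal with respect to $\T$.
\end{thm}

We also need a standard fact about annuli (compare \cite[Remark~2.6]{schleimer}), whose proof we include.

\begin{lem}
\label{lem:annulus}
Let $V$ be a compression body that has a meridian disk, and let $\Sigma$ be its positive boundary. Let $A\subset V$ be a properly embedded annulus with $\partial A=\alpha\cup\alpha'\subset\Sigma$, where $\alpha$ is essential in $\Sigma$. If $\alpha$ meets every meridian disk of $V$, then $A$ is boundary parallel. That is, $A$ cuts off a solid torus $U\subset V$ with longitude $\alpha$, and $\partial U=A\cup A'$, where $A'=U\cap\Sigma$ is an annulus.
\end{lem}

\begin{proof}
The annulus $A$ is incompressible, since otherwise $\alpha$ would bound a meridian disk and would miss a parallel copy of it. Choose a meridian disk $D$ transverse to $A$ so that $D\cap A$ has as few components as possible. No component is an inessential circle or arc of $A$, or else surgery on $D$ along an innermost or outermost subdisk of $A$ would lower their number. By incompressibility there are then no circles at all. So $D\cap A$ is a nonempty union of arcs joining $\alpha$ to $\alpha'$. Let $\Delta\subset D$ be a disk cut off by an outermost arc.

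Let $N$ be the solid torus obtained by thickening $A$ towards $\Delta$ and adding a neighborhood of $\Delta$. Its frontier consists of $A$ and a disk $D'$, and $N\cap\Sigma$ is a pair of pants bounded by $\alpha$, $\alpha'$ and $\partial D'$. As $D'$ misses $\alpha$, it is not a meridian disk, so it cuts a ball off $V$. This ball meets $\Sigma$ in a disk, which cannot contain $\alpha$. Hence the ball meets $N$ only in $D'$, and its union with $N$ is the required solid torus $U$.
\end{proof}

\section{Triangulating $\Sigma$ and constructing the curves $\alpha$ and $\beta$}
\label{sec:curves}

Let $\T$ be the generalized triangulation in Theorem~\ref{thm:main}, and let $M=V_1\cup_\Sigma V_2$ have genus $g\geq 21t+16$. There is nothing to prove unless $\Sigma$ is strongly irreducible, so by Theorem~\ref{thm:an} we take $\Sigma$ to be almost normal.

We triangulate $\Sigma$, allowing loops and multiple edges. The \emph{vertices} are the points where $\Sigma$ crosses the edges of $\T$. The 1-cells, which we call \emph{segments}, are the following:
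\begin{enumerate}
\item The normal arcs in which $\Sigma$ meets the faces of $\T$.
\item One diagonal of each quadrilateral. The quadrilaterals in a given tetrahedron are the levels $Q\times\{1\},\dots,Q\times\{n\}$ of a product region $Q\times[1,n]$, and we use the parallel diagonals $\delta\times\{j\}$ for one diagonal $\delta$ of $Q$.
\item Arcs that triangulate the exceptional piece without new vertices. An octagon needs five, and an annulus with $k\leq 8$ vertices on its boundary needs $k$.
\end{enumerate}

By a \emph{rectangle} we mean either the part of a face of $\T$ between two consecutive parallel normal arcs, or a set $\delta\times[j,j+1]$ such that $Q\times[j,j+1]$ does not contain the exceptional piece. (No normal triangle lies between two quadrilaterals.) A rectangle meets $\Sigma$ exactly in its two horizontal sides, which are segments, so it lies in $V_1$ or in $V_2$. Each of its vertical sides joins two vertices that are consecutive along an edge of $\T$.

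Let $E_i$ be the union of the rectangles lying in $V_i$. A segment is a side of at most one of them, and from each vertex at most one vertical side leads into $V_i$. So these rectangles are glued to one another only along entire vertical sides. Therefore \emph{$E_i$ is an $I$-bundle over a finite graph, and $E_i\cap\Sigma$ is the associated $\partial I$-bundle.}

Call a segment \emph{good} if it is a side of a rectangle in $V_1$ and of a rectangle in $V_2$, and \emph{bad} otherwise. Let $G$ be the union of the good segments. Thus $G\subset E_1\cap E_2$.

\begin{lem}
\label{lem:bad}
There are at most $m=14t+10$ bad segments.
\end{lem}

\begin{proof}
The surface $\Sigma$ meets only interior faces of $\T$, of which there are at most $2t$. Each contains at most three families of parallel normal arcs, and only the first and last arc of a family are bad. This accounts for at most $12t$ segments. Likewise only the first and last diagonal in each tetrahedron are bad, together with two more if the exceptional piece lies between two quadrilaterals. This accounts for at most $2t+2$. Finally, there are at most $8$ segments of type~(3).
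\end{proof}

Orient the edges of $\T$ arbitrarily. Call a vertex \emph{positive} if the edge through it crosses there from $V_1$ to $V_2$, and \emph{negative} otherwise. Signs alternate along each edge, so \emph{the two ends of a vertical side have opposite signs.}

\begin{pro}
\label{pro:curves}
There are simple closed curves $\alpha,\beta\subset G$ such that:
\begin{enumerate}
\item All the vertices of $\alpha$ have the same sign.
\item $[\alpha]\cdot[\beta]=1$. In particular, $\alpha$ is essential in $\Sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
For $Y\subset\Sigma$ let $H(Y)$ be the image of $H_1(Y)$ in $H_1(\Sigma)$, and let $\perp$ refer to the intersection form of $\Sigma$. If $Y$ is a graph, then $H(Y)$ is spanned by simple closed curves in $Y$, and deleting an edge of $Y$ lowers $\dim H(Y)$ by at most one. The union of all the segments carries $H_1(\Sigma)$, so Lemma~\ref{lem:bad} gives $\dim H(G)\geq 2g-m$, that is,
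\begin{equation}
\label{eq:perp}
\dim H(G)^\perp\leq m.
\end{equation}

Let $Y_+$ (resp.\ $Y_-$) be the graph formed by the positive (resp.\ negative) vertices and the segments joining them. In each triangle that has vertices of both signs, join the midpoints of the two sides whose ends differ in sign. These arcs form a closed 1-manifold, which divides $\Sigma$ into subsurfaces $\Sigma_+\supset Y_+$ and $\Sigma_-\supset Y_-$. Each $\Sigma_\pm$ deformation retracts to a subcomplex with 1-skeleton $Y_\pm$, so $H(\Sigma_\pm)=H(Y_\pm)$. By excision and Lefschetz duality we have an exact sequence
\[
H_1(\Sigma_+)\to H_1(\Sigma)\to H_1(\Sigma,\Sigma_+)\cong\operatorname{Hom}(H_1(\Sigma_-),\mathbb Z_2),
\]
in which the second map is given by intersection numbers. Hence $H(Y_+)=H(Y_-)^\perp$, and $\dim H(Y_+)+\dim H(Y_-)=2g$.

Now delete the bad segments from the disjoint graphs $Y_+$ and $Y_-$. Since $2g\geq 42t+32>3m$, we obtain
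\[
\dim H(Y_+\cap G)+\dim H(Y_-\cap G)\geq 2g-m>2m.
\]
One of the two summands exceeds $m$. By~\eqref{eq:perp}, some simple closed curve $\alpha$ in $Y_+\cap G$ or in $Y_-\cap G$ has $[\alpha]\notin H(G)^\perp$. So $[\alpha]\cdot[\beta]=1$ for some simple closed curve $\beta\subset G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\alpha$ and $\beta$ be given by Proposition~\ref{pro:curves}. It is enough to show that for $i=1,2$ there is a meridian disk $D_i\subset V_i$ disjoint from $\alpha$, since the sequence $\partial D_1,\alpha,\partial D_2$ then gives $d(\Sigma)\leq 2$. Suppose instead that $\alpha$ meets every meridian disk of $V_i$.

Exchanging the two ends of each fiber of $E_i$ is an automorphism of the graph $E_i\cap\Sigma$ that reverses the sign of every vertex. It carries $\alpha$ to a curve $\alpha'$ that shares no vertex with $\alpha$, and so is disjoint from it. The fibers through $\alpha$ therefore form a properly embedded annulus $A\subset V_i$ with $\partial A=\alpha\cup\alpha'$. By Lemma~\ref{lem:annulus}, $A$ is parallel to an annulus $A'\subset\Sigma$ across a solid torus $U$.

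Let $C$ be the component of the graph $E_i\cap A'$ that contains $\alpha$. We claim that $C$ contains $\alpha'$. If not, the boundary of a small regular neighborhood of $C$ in $A'$ consists of $\alpha$ and a closed 1-manifold disjoint from $E_i$. Then $\alpha$ is homologous to a cycle disjoint from $\beta\subset E_i$, contrary to $[\alpha]\cdot[\beta]=1$.

Consider the $I$-bundle formed by the fibers of $E_i$ that meet $C$. It lies in $U$, because each of these fibers either lies in $A$, or starts in the interior of $A'$ and misses the frontier $A$ of $U$. It is nontrivial, because the connected subset $C$ of its $\partial I$-bundle contains both ends of a fiber of $A$. A nontrivial $I$-bundle over a graph is nontrivial over some embedded circle. Hence $U$ contains an embedded M\"obius band $B$ with $B\cap A'=\partial B$.

Now regard $U$ as an abstract solid torus, and attach a 2-handle to it along $A'$. The core of $A'$ is a longitude, so the result is a 3-ball. The curve $\partial B$ lies on the boundary sphere of the 2-handle, and so bounds a disk properly embedded in the 2-handle. The union of this disk and $B$ is a projective plane embedded in a 3-ball, which is impossible. This proves Theorem~\ref{thm:main}. \qed

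\end{document}
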